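\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{para}{}[section]
\theoremstyle{plain}
\newtheorem{theorem}[para]{Theorem}
\newtheorem{lemma}[para]{Lemma}
\newtheorem{proposition}[para]{Proposition}
\newtheorem{corollary}[para]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[para]{Remark}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathcal B}

\begin{document}

\title{Neuwirth surfaces for periodic knots, and knots with two boundary slopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Neuwirth conjecture for every non-trivial periodic knot whose linking number with the axis is even, and for every non-trivial knot that is periodic about both components of a Hopf link. The surfaces come from actions of link groups on a line. For such knots, the Culler--Shalen bound on the genus of a knot with only two essential surfaces becomes linear in the boundary slope. We also reduce the two slopes conjecture to the hyperbolic case for a class of knots that includes all fibered knots.
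\end{abstract}

\maketitle

\section*{Introduction}

A torus knot of type $(p,q)$ lies on an unknotted torus, and the rest of that torus is an essential annulus of boundary slope $pq$. This annulus and the Seifert surface are the only connected essential surfaces in the exterior. The knot is also invariant under rotations about the two cores of the torus. We shall see that this symmetry alone is enough to produce a surface like the annulus.

Two conjectures describe how much of this picture should persist for other knots. Neuwirth's conjecture \cite{Ne} predicts that every non-trivial knot $K\subset S^3$ has a \emph{Neuwirth surface}, that is, a connected essential surface with two boundary components and integral boundary slope. Zhang's two slopes conjecture (see \cite[Section 4]{Oz}) predicts that only torus knots have exactly two boundary slopes.

Culler and Shalen \cite{CS84} proved that a non-trivial knot always has a second boundary slope. Their method does not control its denominator, or the number of boundary components of the surface. In \cite{CS04} they studied knots with only two essential surfaces, and showed that the genus $g\ge2$ and the non-zero slope $r\ne\infty$ satisfy
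\[
\frac{g-1}{4\log_2(2g-2)}\le r^2 .
\]
For torus knots the relation between $g$ and $r$ is linear. Linearity would hold in general if Neuwirth's conjecture were true (Corollary \ref{linear}).

The main result of this paper, Theorem \ref{main}, asserts that a non-trivial periodic knot has a Neuwirth surface if its linking number with the axis is even, or if it has two axes. Nothing is assumed about its diagrams, its bridge number or its quotient knot. In the first case the slope is given by a linking number formula. It follows (Corollary \ref{minimal}) that in a counterexample of least genus to Neuwirth's conjecture, every period must have odd linking number and trivial quotient.

The conjecture was previously known for alternating and adequate knots, Montesinos knots, and several other classes defined by diagrams or by surfaces already present in the exterior. Ozawa and Rubinstein \cite{OR} give an account of these, and reduce the conjecture to simple knots. Most of the known surfaces are boundaries of neighborhoods of non-orientable spanning surfaces, and Dunfield \cite{Du} showed that such surfaces need not exist even for hyperbolic knots. The surfaces constructed here need not be of that kind. They include the annuli of all torus knots.

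Our second result, Theorem \ref{reduction}, concerns the two slopes conjecture. Suppose that a knot violates it, and that each companion either has non-zero winding number or has two integral boundary slopes at distance at least $6$. Then some hyperbolic knot violates it too.

These results fall short of settling either conjecture. In particular we do not classify the knots with only two essential surfaces. The construction behind Theorem \ref{main} gives nothing for a single axis with odd linking number.

A knot group has no infinite dihedral quotient. In Section \ref{actions} we show that, under our parity hypothesis, the group of the quotient link has one in which the meridians of the axes act as reflections. Section \ref{dual} produces a dual surface by the standard method of Stallings and Waldhausen, as in \cite[Section 3]{CS04}. In Section \ref{periodic} we show that it remains essential when it is lifted and the axes are filled in. The use of the equivariant loop theorem for this purpose goes back to Gordon and Litherland \cite{GL}. Section \ref{slopes} treats the two slopes conjecture.

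\section{Conventions}

\begin{para}
We work in the smooth category. All $3$--manifolds are orientable, and $E(L)$ denotes the exterior of a link $L\subset S^3$. A properly embedded surface is \emph{essential} if it is non-empty, two-sided and incompressible, and no component is a sphere or is boundary-parallel. Slopes on $\partial E(K)$ are identified with elements of $\mathbb Q\cup\{\infty\}$ by means of the meridian $\mu$ and the preferred longitude $\lambda$. We write $\B(K)$ for the set of boundary slopes of essential surfaces in $E(K)$, and $\Delta$ for the geometric intersection number of slopes. We always have $0\in\B(K)$, and $\#\B(K)\ge2$ if $K$ is non-trivial \cite{CS84}.
\end{para}

\begin{para}\label{bdry}
In an irreducible manifold bounded by incompressible tori, an essential surface is boundary-incompressible \cite[Lemma 1.10]{Wa}. Moreover, let $F$ be an essential surface in a knot exterior, and let $\alpha$ be a path in $F$ with endpoints in $\partial F$. If $\alpha$ is homotopic, with endpoints fixed, into the boundary torus, then it is homotopic in $F$ into $\partial F$ \cite[Proposition 2.1]{CS04}.

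The two boundary curves of a Neuwirth surface cobound an annulus that contains $K$ and lies in its tubular neighborhood. Adding this annulus gives the closed surface that appears in the usual statement of the conjecture.
\end{para}

\begin{para}\label{perdef}
Let $p\ge2$ and $q\ge1$ be relatively prime. Let $G=\Z/p\times\Z/q$ act on $S^3\subset\mathbb C^2$, the two factors rotating the two coordinates. Put $A_1=\{z=0\}$ and $A_2=\{w=0\}$. The set $A$ of points with non-trivial stabilizer is $A_1$ if $q=1$, and is the Hopf link $A_1\cup A_2$ otherwise.

A $G$--invariant knot $K$ disjoint from $A$ is said to have \emph{period $p$} if $q=1$, and to have \emph{two axes} if $q\ge2$. By the Smith conjecture, every periodic knot in the usual sense is equivalent to a knot with period $p$ in this sense.

The quotient $S^3/G$ is a $3$--sphere, and we denote images in it by bars. Thus $\bar A$ is an unknot or a Hopf link. Since $K$ is connected, $\lk(\bar K,\bar A_1)$ is prime to $p$, and $\lk(\bar K,\bar A_2)$ is prime to $q$. We also have
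\[
\lk(K,A_1)=q\lk(\bar K,\bar A_1),\qquad \lk(K,A_2)=p\lk(\bar K,\bar A_2)\quad(q\ge2).
\]
In particular $K$ links every component of $A$ non-trivially, and so does $\bar K$ every component of $\bar A$.
\end{para}

\section{Dihedral actions}\label{actions}

In this section and the next, $Z\subset S^3$ is an unknot or a Hopf link. We let $J$ be a knot disjoint from $Z$, and set $X=E(J\cup Z)$. We assume that
\begin{equation}\label{parity}
\text{the sum of the linking numbers of $J$ with the components of $Z$ is even.}
\end{equation}

\begin{proposition}\label{action}
There is an action $\rho$ of $\pi_1(X)$ on $\R$, by maps $x\mapsto\pm x+2k$ with $k\in\Z$, having the following properties.
\begin{enumerate}
\item For each component of $Z$, the peripheral subgroup fixes an integer, and the meridian acts as a reflection.
\item The meridian $\mu$ of $J$ acts as a translation by $\pm2$, and $\mu^n\lambda$ acts trivially for some integer $n$.
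\end{enumerate}
If $Z$ is an unknot, then $n=2\lk(J_1,J_2)$. Here $J_1$ and $J_2$ are the two lifts of $J$, with the lifted orientations, to the double cover $S^3$ branched along $Z$.
\end{proposition}

\begin{proof}
The manifold $Y=E(Z)$ is a solid torus or a thickened torus. Let $\chi\colon\pi_1(Y)\to\{\pm1\}$ send the meridian of each component of $Z$ to $-1$. Let $\tilde Y$ be the associated double cover, with deck transformation $\tau$. By \eqref{parity}, $J$ lifts to two knots $J_1$ and $J_2=\tau J_1$.

Since $\tau$ is homotopic to the identity, $J_1-J_2$ bounds an integral $2$--chain $C$ in the interior of $\tilde Y$. Let $\tilde X\subset\tilde Y$ be the preimage of $X$. For a loop $\gamma$ in $\tilde X$, let $a(\gamma)$ be the intersection number of $\gamma$ with $C$. Every $2$--cycle in $\tilde Y$ is homologous into $\partial\tilde Y$, so $a$ does not depend on $C$. Replacing $C$ by $-\tau C$ shows that $\tau^*a=-a$. Clearly $a$ vanishes on loops in $\partial\tilde Y$, and takes the value $\pm1$ on the meridians of the $J_i$.

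Identify $\pi_1(\tilde X)$ with a subgroup $\Gamma_0$ of index two in $\pi_1(X)$, and let $\sigma$ be a meridian of a component of $Z$. Then $a(\sigma^2)=0$, and $a(\sigma\gamma\sigma^{-1})=-a(\gamma)$ for $\gamma\in\Gamma_0$. Hence the formulas
\[
\rho(\gamma)(x)=x+2a(\gamma),\qquad \rho(\gamma\sigma)(x)=-x+2a(\gamma)\qquad(\gamma\in\Gamma_0)
\]
define an action.

Let $P$ be a peripheral subgroup of a component of $Z$. Then $P\cap\Gamma_0$ acts trivially, and the meridian lies outside $\Gamma_0$. This gives (1). The peripheral subgroups of $J$ lie in $\Gamma_0$, and $a(\mu)=\pm1$. This gives (2).

If $Z$ is an unknot, then $a(\gamma)=\lk(\gamma,J_1)-\lk(\gamma,J_2)$. Let $\lambda_1$ be the lift of $\lambda$ that is parallel to $J_1$. The preimage of a Seifert surface for $J$ shows that $\lk(\lambda_1,J_1)+\lk(\lambda_1,J_2)=0$. Hence $a(\lambda_1)=-2\lk(J_1,J_2)$, which gives the formula for $n$.
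\end{proof}

\section{Dual surfaces}\label{dual}

\begin{proposition}\label{surface}
Suppose in addition that $J$ links some component of $Z$ non-trivially. Then $X$ contains a connected two-sided incompressible surface $S$ with the following properties.
\begin{enumerate}
\item $\partial S$ consists of two curves of slope $n$ on the boundary torus $T$ of $J$.
\item No loop in $S$ is freely homotopic in $X$ to a meridian of a component of $Z$.
\item No path in $S$ joining the two components of $\partial S$ is homotopic in $X$, with endpoints fixed, into $T$.
\end{enumerate}
\end{proposition}

\begin{proof}
We construct a $\rho$--equivariant map $f$ from the universal cover of $X$ to $\R$. On each component of the preimage of $\partial X-T$, let $f$ be the constant given by Proposition \ref{action}(1). On the preimage of $T$, let $f$ be affine, so that it induces a fibration $T\to\R/2\Z$ whose fibers are circles of slope $n$. Since $\R$ is contractible, $f$ extends equivariantly. We may take the extension to be transverse to $\Z+\frac12$.

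The set $f^{-1}(\Z+\frac12)$ covers a properly embedded surface $S_0\subset X$ satisfying (1). No non-trivial element of the image of $\rho$ fixes a point of $\Z+\frac12$. Hence $S_0$ is two-sided, and every loop in $S_0$ acts trivially on $\R$. The meridians of $Z$ act as reflections, so $S_0$ satisfies (2).

A path violating (3) would lift to a path in a level set of $f$ with both endpoints in one component of the preimage of $T$. The endpoints would lie on lines covering different curves of $\partial S_0$. The affine function $f$ takes different values on such lines. Hence $S_0$ satisfies (3).

Now compress $S_0$ as far as possible and discard closed components, obtaining $S$. A loop or path in a compressed surface can be pushed off the new disks, so it is homotopic to a loop or path in the original surface. Thus (1)--(3) persist.

A component of $S$ with a single boundary curve would be an orientable surface disjoint from $Z$ and bounded by a parallel copy of $J$. This contradicts the hypothesis on linking numbers. Hence $S$ is connected.
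\end{proof}

\section{Periodic knots}\label{periodic}

\begin{para}\label{eqloop}
We use the equivariant loop theorem of Meeks and Yau \cite{MY} in the following form. Let a finite group $G$ act on a compact $3$--manifold $M$, preserving orientation. Let $F\subset M$ be a compressible $G$--invariant surface with a $G$--invariant transverse orientation. Then $F$ has a compressing disk $D$ such that, for each $g\in G$, either $gD=D$ or $gD\cap D=\emptyset$.

We may assume that $D$ contains no arc of the fixed set of a non-trivial element. Indeed, if it does, we replace $D$ by one of the two parallel disks in the frontier of an invariant regular neighborhood.

Consider the action of \ref{perdef}. If $D$ misses $A$, then its stabilizer acts freely on a disk and is trivial. If $D$ meets $A$ at a point $x$, then the stabilizer of $x$ preserves $D$. In that case the stabilizer of $D$ is a group of rotations of $D$ about $x$, and $D$ meets $A$ only at $x$, transversally. Thus the image $\bar D$ is always an embedded disk meeting $\bar A$ transversally in at most one point.
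\end{para}

\begin{theorem}\label{main}
Let $K\subset S^3$ be a non-trivial knot. Suppose that either
\begin{enumerate}
\item $K$ has period $p$, and its linking number with the axis is even; or
\item $K$ has two axes.
\end{enumerate}
Then $K$ has a Neuwirth surface. In case (1) there is one with boundary slope $2p\lk(J_1,J_2)$, where $J_1\cup J_2$ is the preimage of $\bar K$ in the double cover branched along $\bar A$.
\end{theorem}

\begin{proof}
In case (2), if some $\lk(\bar K,\bar A_i)$ is even, then so is $\lk(K,A_i)$. We may then pass to one factor of $G$ and apply case (1). So we may assume in case (2) that both linking numbers in the quotient are odd. In either case $J=\bar K$ and $Z=\bar A$ satisfy \eqref{parity}.

By \ref{perdef}, Proposition \ref{surface} applies. Let $S$ be the surface it provides, and let $F\subset E(K)$ be the preimage of $S$. Note that $F$ is disjoint from $A$.

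Each curve of $\partial S$ is parallel to $\bar K$. Its preimage is therefore a single curve, of slope $|G|\,n$. So $F$ has two boundary components, both $G$--invariant, and its slope is integral. The component of $F$ containing one of these curves is $G$--invariant, and $G$ acts transitively on the components of $F$. Hence $F$ is connected.

Suppose that $F$ is compressible in $E(K)$, and choose $D$ as in \ref{eqloop}. If $D$ misses $A$, then $\bar D$ is a disk in the complement of $\bar K\cup\bar A$. Its boundary lifts to an essential closed curve in $F$, and is therefore essential in $S$. This contradicts the incompressibility of $S$. If $D$ meets $A$, then $\partial\bar D$ is a loop in $S$ freely homotopic to a meridian of $\bar A$. This contradicts Proposition \ref{surface}(2). Hence $F$ is incompressible.

Finally, suppose that $F$ is an annulus which is parallel into $\partial E(K)$ across a solid torus $R$. The slope is integral, so the core of $R$ has the knot type of $K$. Each component of $A$ is disjoint from $\partial R$.

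If some component $A_i$ lay in $R$, it would be an unknot in a knotted solid torus, and so would lie in a ball in $R$. Then $\lk(K,A_i)=0$, contrary to \ref{perdef}. Hence $R$ misses $A$. A spanning arc of $F$ is therefore homotopic into $\partial E(K)$ in the complement of $A$. Its projection contradicts Proposition \ref{surface}(3).

Thus $F$ is a Neuwirth surface. The formula for the slope follows from Proposition \ref{action}.
\end{proof}

\begin{remark}
The trefoil has period $3$ and links the axis twice. The link $J_1\cup J_2$ is a Hopf link, and the theorem gives the slope $\pm6$. Torus knots with both parameters odd fall under case (2).
\end{remark}

\begin{proposition}\label{lift}
If $K$ has period $p$ and $\bar K$ has a Neuwirth surface, then $K$ has a Neuwirth surface.
\end{proposition}

\begin{proof}
Isotope a Neuwirth surface $S$ for $\bar K$ so that it meets $\bar A$ transversally in as few points as possible. Let $F$ be its preimage. As in the proof of Theorem \ref{main}, $F$ is connected, and has two boundary components and integral slope.

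Suppose that $F$ is compressible, and choose $D$ as in \ref{eqloop}. Since $S$ is incompressible, $\partial\bar D$ bounds a disk $D'\subset S$, and $\bar D\cup D'$ bounds a ball. Minimality gives
\[
\#(D'\cap\bar A)\le\#(\bar D\cap\bar A)\le1 .
\]
So the preimage of $D'$ is a union of disks in $F$. One of them is bounded by $\partial D$, a contradiction.

If $F$ were a boundary-parallel annulus, a spanning arc would project to a path in $S$ that joins the two boundary curves and is homotopic into $\partial E(\bar K)$. This contradicts \ref{bdry}.
\end{proof}

\begin{corollary}\label{minimal}
Suppose that Neuwirth's conjecture is false, and let $K$ be a counterexample of least genus. Then for every period of $K$, the linking number with the axis is odd and the quotient knot is trivial.
\end{corollary}

\begin{proof}
The linking number is odd by Theorem \ref{main}. If $\bar K$ is non-trivial, it is a counterexample by Proposition \ref{lift}. By Edmonds \cite{Ed}, $K$ has an invariant Seifert surface of minimal genus. The Riemann--Hurwitz formula then gives $2g(K)-1\ge p\,(2g(\bar K)-1)$. Hence $g(\bar K)<g(K)$, a contradiction.
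\end{proof}

\begin{corollary}\label{linear}
Suppose that $E(K)$ contains exactly two connected essential surfaces up to isotopy, with boundary slopes $0$ and $r$. If $K$ has a Neuwirth surface, and in particular if $K$ satisfies either hypothesis of Theorem \ref{main}, then $r$ is an integer and
\[
2g(K)-1\le |r| .
\]
\end{corollary}

\begin{proof}
For a torus knot of type $(a,b)$ with $a,b\ge2$, we have $2g-1=ab-a-b$ and $|r|=ab$.

For any other knot we use \cite[Corollary 7.6 and the proof of Corollary 9.6]{CS04}. These show that the two surfaces $F_1,F_2$ have distinct slopes $s_1,s_2$, and that
\[
|\chi(F_i)|\le\tfrac12\,m_1m_2\,\Delta(s_1,s_2),
\]
where $m_i$ is the number of components of $\partial F_i$. One surface is a Seifert surface of minimal genus, so the other is the Neuwirth surface. Hence $m_1m_2=2$ and $\Delta(s_1,s_2)=|r|$.
\end{proof}

\section{Knots with two boundary slopes}\label{slopes}

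\begin{para}\label{wide}
By a \emph{companion} of $K$ we mean a knot $J$ whose exterior is cut off from $E(K)$ by a torus of the JSJ decomposition. We call $J$ \emph{wide} if it has two integral boundary slopes that differ by at least $6$.

Non-trivial torus knots are wide. So are non-trivial adequate knots, since the two extreme state surfaces of an adequate diagram are essential and their slopes differ by twice the number of crossings \cite{FKP}.
\end{para}

\begin{para}\label{glue}
Let $E(K)$ be cut into pieces along disjoint essential tori. Suppose that we are given essential surfaces in some of the pieces, and that for each torus either neither side meets it or both sides meet it with the same slope. After taking parallel copies, the surfaces fit together. After doubling if necessary, their union is two-sided.

By \ref{bdry} the given surfaces are incompressible and boundary-incompressible. The usual innermost circle and outermost arc argument shows that the same is true of the union. Hence each component of the union that meets $\partial E(K)$ is essential. (Compare \cite[Proposition 1.3]{KS}.)
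\end{para}

The next lemma rests on a standard homology calculation. For cables, see \cite{KS}.

\begin{lemma}\label{winding}
If $K$ has winding number $w\neq0$ about a companion $J$, then $s\mapsto w^2s$ maps $\B(J)$ injectively into $\B(K)$.
\end{lemma}

\begin{proof}
Write $E(K)=W\cup E(J)$. In $H_1(W)$ we have $\mu_J=w\mu_K$ and $\lambda_K=w\lambda_J$. Thus if $s=a/b$, then
\[
w(a\mu_J+b\lambda_J)=w^2a\mu_K+b\lambda_K .
\]
This homology is realized by an oriented incompressible surface in $W$ whose boundary curves are essential and are coherently oriented on each torus. After closed components are discarded, the surface is essential. Its slopes are $s$ on $\partial E(J)$ and $w^2s$ on $\partial E(K)$. Now apply \ref{glue}.
\end{proof}

\begin{para}\label{five}
Let $Y$ be a hyperbolic manifold bounded by at least two tori, and let $\alpha,\beta$ be slopes on one of them. If $\Delta(\alpha,\beta)\ge6$, then at least one of the fillings $Y(\alpha)$, $Y(\beta)$ is hyperbolic.

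Indeed, by Thurston's theorem a non-hyperbolic filling contains an essential sphere, disk, annulus or torus. The bounds collected in \cite{Go99} give $\Delta\le5$ for two such fillings, unless both contain tori. In that case $\Delta\ge6$ occurs only for four manifolds, each with connected boundary \cite[Theorem 1.1]{Go98}.
\end{para}

\begin{theorem}\label{reduction}
Let $K$ be a knot which is not a torus knot and which has exactly two boundary slopes. Suppose that every companion about which $K$ has winding number zero is wide. Then there is a hyperbolic knot in $S^3$ with exactly two boundary slopes.
\end{theorem}

\begin{proof}
We use induction on the number of JSJ pieces of $E(K)$. Winding numbers multiply, so the hypothesis on companions passes to every companion of $K$. It therefore suffices to find either the required hyperbolic knot, or a companion that is not a torus knot and has exactly two boundary slopes.

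By \cite{Bu}, there are three possibilities for the piece $Y$ containing $\partial E(K)$.

Suppose first that $K$ is the $(a,b)$--cable of a non-trivial knot $J$, with winding number $b\ge2$. The cabling annulus shows that $\B(K)=\{0,ab\}$. By Lemma \ref{winding}, $\B(J)=\{0,a/b\}$. As $a/b$ is not an integer, $J$ is not a torus knot.

Suppose next that $K$ is composite. A decomposing annulus shows that $\B(K)=\{0,\infty\}$. By Lemma \ref{winding}, a prime summand has the same two slopes, and so is not a torus knot.

In the remaining case $Y$ is the exterior of a hyperbolic link $L_0\cup L_1\cup\dots\cup L_k$, where $k\ge0$ and $L_1\cup\dots\cup L_k$ is an unlink. The manifold $E(K)$ is obtained by attaching the exteriors of companions $J_1,\dots,J_k$. The meridian and longitude of $J_i$ are identified with the longitude and meridian of $L_i$ respectively.

If some $J_i$ is not wide, then it is not a torus knot, and its winding number is non-zero. By Lemma \ref{winding} it has exactly two boundary slopes, and we are done. So assume that every $J_i$ is wide.

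Apply \ref{five} to the tori $\partial E(J_1),\dots,\partial E(J_k)$ in turn. This gives an integral slope $\alpha_i\in\B(J_i)$ for each $i$ such that $Y'=Y(\alpha_1,\dots,\alpha_k)$ is hyperbolic. In the coordinates of $L_i$, the slope $\alpha_i$ has numerator $\pm1$. Since the $L_i$ form an unlink, $Y'$ is the exterior of a knot $K'$ in $S^3$.

Let $F$ be a bounded essential surface in $Y'$. Isotope it so that it meets the filling solid tori in meridian disks, as few as possible. Then $F\cap Y$ is essential in $Y$, and it has slope $\alpha_i$ on each torus $\partial E(J_i)$ that it meets. By \ref{glue}, the slope of $F$ on the torus $\partial Y'=\partial E(K)$ is a boundary slope of $K$. Thus $K'$ has at most two boundary slopes, and by \cite{CS84} it has exactly two.
\end{proof}

\begin{corollary}
If the two slopes conjecture holds for hyperbolic knots, then it holds for all fibered knots. It also holds for all knots each of whose companions is a torus knot or an adequate knot.
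\end{corollary}

\begin{proof}
A fibered knot has non-zero winding number about each companion. Otherwise the fundamental group of a JSJ torus would lie in the commutator subgroup of the knot group, which is free. The second assertion follows from \ref{wide}.
\end{proof}

\end{document}
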